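\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\CSP}{\operatorname{CSP}}

\begin{document}

\title{Ramsey arrowing is coNP-complete for all non-bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $G\to(F_1,\ldots,F_r)$ if every $r$-coloring of the edges of $G$ contains, for some $i$, a copy of $F_i$ in color $i$. The complexity of deciding this relation for fixed $F_1,\ldots,F_r$ has been studied since the work of Burr, who proved that it is coNP-complete for two graphs each of which is $3$-connected or a triangle. We prove that it is coNP-complete whenever at least two of the $F_i$ are non-bipartite, for any number of colors and with no connectivity assumption. In fact, for every $\varepsilon>0$ it is NP-hard to distinguish $N$-vertex graphs that have a coloring with no forbidden copy from those in which every coloring has $N^{v(F_i)-\varepsilon}$ copies of some $F_i$ in color $i$. In all other cases this gap problem is polynomial for small $\varepsilon$, so its classification is complete. The proof uses blow-ups and random transversals to replace subgraphs by homomorphic images. The homomorphism problem is then shown to be hard by combining vertex cloning, cyclic polymorphisms and Folkman's theorem.
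\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey problems ask whether the edges of a graph can be colored so that no color class contains a prescribed subgraph. For graphs $G,F_1,\ldots,F_r$, we say that $G$ {\it arrows} $(F_1,\ldots,F_r)$, and write $G\to(F_1,\ldots,F_r)$, if every coloring of $E(G)$ with colors $1,\ldots,r$ has a copy of $F_i$ in color $i$ for some $i$. Copies need not be induced. When $G$ is complete, this relation defines the Ramsey numbers. When $G$ is an arbitrary input and the $F_i$ are fixed, it defines a decision problem in coNP. The complement of the case $(K_3,K_3)$ is the problem \textsc{Monochromatic Triangle} in the list of Garey and Johnson~\cite{GaJo}. If the forbidden graphs are also part of the input, the problem is $\Pi_2^p$-complete, as shown by Schaefer~\cite{Sch}.

For fixed graphs, arrowing is polynomial for two stars, and when one of the two graphs is a matching (see~\cite{BEL,Burr}). The main general hardness result is due to Burr.

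\begin{theorem}[\cite{Burr}]\label{thm:burr}
If each of $F$ and $H$ is $3$-connected or a triangle, then deciding whether $G\to(F,H)$ is coNP-complete.
\end{theorem}

Its proof relies on gadgets called senders~\cite{BEL,BNR}, which force two edges to have equal or different colors. Gadgets are glued along edges, and $3$-connectivity guarantees that this creates no new forbidden copy. Without that assumption a copy can be assembled from parts of several gadgets. This has been the main obstacle to the following problem.

\begin{problem}[see \cite{Burr,HHR,Has}]\label{prob:burr}
For which fixed graphs $F_1,\ldots,F_r$ is it coNP-complete to decide whether $G\to(F_1,\ldots,F_r)$?
\end{problem}

Later progress concerns particular families. Hassan, Hemaspaandra and Radziszowski~\cite{HHR} classified the pairs of paths. Hassan~\cite{Has} classified the pairs $(P_3,H)$ with $H$ $2$-connected, and treated some pairs $(K_3,H)$. For the variant in which homomorphic images are forbidden, Barsukov, Mottet and Perinti~\cite{BMP} handled certain families of odd cycles and cliques; see also the recent work of Barsukov, Feller, Hadek and Perinti~\cite{BFHP}.

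Much more is known about two neighboring problems. Achlioptas~\cite{Ach} classified the problem of coloring {\it vertices} so that no class contains a fixed induced subgraph. For {\it deleting} edges, Alon, Shapira and Sudakov~\cite{AlSS} proved NP-hardness for every non-bipartite forbidden graph, even with additive error $N^{2-\varepsilon}$ on $N$-vertex inputs. Chen, He, Li, Ma and Xie~\cite{CHLMX} recently extended that theorem to many generalized Tur\'an problems, using blow-ups and random transversals.

\medskip

We use the method of~\cite{CHLMX} to prove the Ramsey counterpart of the theorem of Alon, Shapira and Sudakov. This settles Problem~\ref{prob:burr} for all non-bipartite graphs. Throughout, $r\geq2$ is fixed and every forbidden graph has at least one edge.

\begin{theorem}\label{thm:main}
If at least two of the graphs $F_1,\ldots,F_r$ are non-bipartite, then deciding whether $G\to(F_1,\ldots,F_r)$ is coNP-complete.
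\end{theorem}

Theorem~\ref{thm:main} follows from a stronger statement, which allows a finite family in each color and a gap in the number of copies. Let $v(F)$ denote the number of vertices of $F$.

\begin{definition}\label{def:good}
{\rm
Let $\cF_1,\ldots,\cF_r$ be finite nonempty families of graphs. An $r$-coloring of the edges of an $N$-vertex graph is called
\begin{itemize}
\item[(i)] {\it good} if, for all $i$ and all $F\in\cF_i$, it has no copy of $F$ in color $i$;
\item[(ii)] {\it $\varepsilon$-good} if, for all $i$ and all $F\in\cF_i$, it has fewer than $N^{v(F)-\varepsilon}$ copies of $F$ in color $i$;
\item[(iii)] {\it clean} if, for all $i$, no $F\in\cF_i$ has a homomorphism to the graph of color $i$.
\end{itemize}
}
\end{definition}

\begin{theorem}\label{thm:gap}
Consider the problem of distinguishing graphs that have a good coloring from graphs that have no $\varepsilon$-good coloring.
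\begin{itemize}
\item[{\rm (i)}] If at least two of $\cF_1,\ldots,\cF_r$ contain no bipartite graph, then the problem is NP-hard for every $\varepsilon>0$.
\item[{\rm (ii)}] Otherwise it is solvable in polynomial time for some $\varepsilon>0$.
\end{itemize}
\end{theorem}

In particular, for non-bipartite $F$, the least number of monochromatic copies of $F$ in an $r$-coloring of a given graph is NP-hard to approximate within an additive error of $N^{v(F)-\varepsilon}$. Most of the work goes into the homomorphism version.

\begin{theorem}\label{thm:hom}
If at least two of $\cF_1,\ldots,\cF_r$ contain no bipartite graph, then deciding whether a graph has a clean coloring is NP-complete.
\end{theorem}

All our reductions are deterministic. We do not classify the exact problem when at most one $F_i$ is non-bipartite, and that part of Problem~\ref{prob:burr} remains open.

Section~\ref{sec:sketch} fixes terminology and outlines the argument, and Section~\ref{sec:pre} collects the results we use. Theorem~\ref{thm:hom} is proved in Section~\ref{sec:hom}. Theorems~\ref{thm:main} and~\ref{thm:gap} are deduced in Section~\ref{sec:blowup}. Section~\ref{sec:conclu} discusses the remaining cases.

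\section{Terminology and proof sketch}\label{sec:sketch}

Graphs are finite and simple, and $[k]=\{1,\ldots,k\}$. A {\it homomorphism} between graphs is a map of vertices that sends edges to edges. The {\it $B$-blow-up} $G(B)$ has an independent set $C_v$ of size $B$ for each $v\in V(G)$, with $C_v$ completely joined to $C_w$ when $vw\in E(G)$. The {\it cone} $G^+$ is obtained by adding one vertex, the {\it apex}, adjacent to all vertices of $G$. We write $\ell$ for the largest number of vertices of a graph in $\cF_1\cup\cdots\cup\cF_r$.

It is convenient to let an edge carry several colors. A {\it colored graph} $A$ consists of graphs $A_1,\ldots,A_r$ on a common vertex set $V(A)$. Its {\it underlying graph} is their union, and an edge of $A$ means an edge of that union. We call $A$ {\it clean} if no $F\in\cF_i$ has a homomorphism to $A_i$, for any $i$. Unions and inclusions of colored graphs are taken color by color.

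Let $\cC$ be the class of graphs that have a clean coloring. Since colors can be pulled back along a homomorphism, $G\in\cC$ if and only if $G$ has a homomorphism to the underlying graph of a clean colored graph.

A {\it template} $\bA$ is a finite set $\Sigma$ together with finitely many relations on $\Sigma$. An instance of $\CSP(\bA)$ consists of variables and constraints $R(x_1,\ldots,x_k)$, where $R$ is a relation of $\bA$. The question is whether some assignment of values in $\Sigma$ satisfies all constraints. The {\it incidence graph} of an instance joins each constraint to its variables. The instance has {\it girth greater than $g$} if no constraint repeats a variable and the incidence graph has no cycle through at most $g$ constraints.

A {\it polymorphism} of $\bA$ is a map $c\colon\Sigma^p\to\Sigma$ which, applied coordinatewise to any $p$ tuples of a relation, returns a tuple of that relation. It is {\it cyclic} if $c(a_1,\ldots,a_p)=c(a_2,\ldots,a_p,a_1)$ for all $a_1,\ldots,a_p\in\Sigma$.

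\subsection{Proof sketch}

The proof has three steps and does not construct senders.

\medskip
\noindent\emph{Step 1: Blow-up and random transversals.}
A clean coloring of $G$ lifts to a good coloring of $G(B)$. Conversely, color $G(B)$ and pick one random vertex from each $C_v$. This gives a coloring of $G$. If $G\notin\cC$, it always contains a monochromatic homomorphic image of a forbidden graph. Some fixed image then occurs with inverse polynomial probability, which yields many true copies once $B$ is a large enough power of $v(G)$.

This is the argument of~\cite{CHLMX}, applied to colorings in place of subgraphs. Related blow-up reductions appear in~\cite{AlSS,GLS}, and the link between Ramsey properties of blow-ups and homomorphic images goes back to~\cite{BEL}. The gain is that cleanness, unlike goodness, is preserved when a vertex is cloned.

\medskip
\noindent\emph{Step 2: Cones and a finite template.}
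Our gadgets are cones that share their apex $u$, and the variables are the edges $ux$. The {\it state} of such an edge records its colors and all small monochromatic pieces attached at $u$ and $x$. There are finitely many states, and gluing along edges in the same state is harmless whatever the connectivity of the forbidden graphs. We obtain a template $\bA$ such that $\CSP(\bA)$ reduces to membership in $\cC$. Recording pieces and passing to instances of large girth are ideas from Feder and Vardi~\cite{FeVa} and from Cherlin, Shelah and Shi~\cite{CSS}.

\medskip
\noindent\emph{Step 3: Cloning the apex.}
It remains to show that $\CSP(\bA)$ is NP-hard. By a theorem of Barto and Kozik, we may assume that $\bA$ has a cyclic polymorphism. Suppose that all edges at $u$ are red. Then we can add a red clone of $u$ and join it to $u$ in blue. Hence any independent set of a gadget can be placed on the clone at no cost.

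Feeding these colorings to the cyclic polymorphism, we color larger and larger cones with all edges at the apex in one state. The process can only be stopped by a clique. Folkman's theorem then forces this clique to be a triangle. In that last case, the template lies between \textsc{1-in-3-Sat} and \textsc{Not-All-Equal-Sat}, and a theorem of Barto shows that it is hard.

\section{Preliminaries}\label{sec:pre}

We use three results on constraint satisfaction. The first combines the hardness criterion of Bulatov, Jeavons and Krokhin with the cyclic term theorem of Barto and Kozik.

\begin{lemma}[\cite{BJK,BaKo}]\label{le:cyclic}
Let $\bA$ be a template on $\Sigma$ and let $p>|\Sigma|$ be prime. If $\bA$ has no cyclic polymorphism of arity $p$, then $\CSP(\bA)$ is NP-hard.
\end{lemma}

This is usually stated for cores. The general case follows because a template has the same CSP as its core, and a cyclic polymorphism of the core, composed with a retraction in each argument, is a cyclic polymorphism of the template.

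\begin{lemma}[\cite{Bar}; see also {\cite[Section~8]{BBKO}}]\label{le:sandwich}
Let $R$ be a ternary relation on a finite set $\Sigma$. Suppose that
\begin{itemize}
\item[{\rm (i)}] there are $\alpha,\beta\in\Sigma$ with $(\beta,\alpha,\alpha),(\alpha,\beta,\alpha),(\alpha,\alpha,\beta)\in R$, and
\item[{\rm (ii)}] there is a map $\kappa\colon\Sigma\to\{1,2\}$ that is non-constant on every triple of $R$.
\end{itemize}
Then the CSP of the template $(\Sigma;R)$ is NP-hard.
\end{lemma}

\begin{lemma}[\cite{Kun}]\label{le:girth}
For every template $\bA$ and every $g$, there is a deterministic polynomial-time algorithm that turns an instance of $\CSP(\bA)$ into an instance of girth greater than $g$ with the same answer.
\end{lemma}

We also need Folkman's theorem, in the multicolor form due to Ne\v{s}et\v{r}il and R\"odl.

\begin{lemma}[\cite{Fol,NeRo}]\label{le:folkman}
For all $r,w\geq2$ there is a $K_{w+1}$-free graph in which every $r$-coloring of the edges has a monochromatic $K_w$.
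\end{lemma}

Finally, we simplify the forbidden families.

\begin{proposition}\label{prop:connected}
It suffices to prove the NP-hardness in Theorem~\ref{thm:hom} when every member of every $\cF_i$ is connected and non-bipartite.
\end{proposition}

\begin{proof}
If $\cF_i$ has a bipartite member, then a clean coloring cannot use color $i$, and an unused color causes no violation. So we may discard all such colors. At least two colors remain, and all forbidden graphs are now non-bipartite.

A {\it selection} $s$ picks, for each $i$ and each $F\in\cF_i$, a non-bipartite component of $F$. Let $\cC_s$ be the class defined like $\cC$ by the selected components. Then $\cC=\bigcup_s\cC_s$. Indeed, the inclusion $\cC_s\subseteq\cC$ is clear. Conversely, if $F$ has no homomorphism to a nonempty graph $H$, then some component of $F$ has none. If that component is bipartite, then $H$ is edgeless, and no non-bipartite component maps to $H$ either.

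Each $\cC_s$ is closed under subgraphs and disjoint unions. Choose $s$ so that $\cC_s$ is maximal under inclusion. For each selection $t$ with $\cC_t\neq\cC_s$, pick a graph in $\cC_s\setminus\cC_t$, and let $W$ be the disjoint union of these graphs. Then $G\in\cC_s$ if and only if the disjoint union of $G$ and $W$ lies in $\cC$. So hardness of $\cC_s$ implies hardness of $\cC$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hom}}\label{sec:hom}

In this section every forbidden graph is connected and non-bipartite. We define states in Section~\ref{subsec:states}. In Section~\ref{subsec:template} we build the template $\bA$ and reduce $\CSP(\bA)$ to membership in $\cC$. Section~\ref{subsec:clone} develops the two tools that are used in Section~\ref{subsec:finish} to prove that $\CSP(\bA)$ is NP-hard.

\subsection{Types and states}\label{subsec:states}

Let $m\in\{1,2\}$. An {\it $m$-test} is a triple $(i,J,\rho)$, where $i\in[r]$, $J$ is a graph with $V(J)\subseteq[\ell]$, and $\rho$ is a map from a subset of $V(J)$ to $[m]$. A tuple $\mathbf{s}=(s_1,\ldots,s_m)$ of distinct vertices of a colored graph $A$ {\it passes} the test if there is a homomorphism $\varphi\colon J\to A_i$ with $\varphi(v)=s_{\rho(v)}$ wherever $\rho$ is defined. The {\it type} $\tp_A(\mathbf{s})$ is the set of tests that $\mathbf{s}$ passes.

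There are finitely many types, and types can only grow when $A$ is enlarged. The type of a pair $(u,x)$ determines the type of $u$ and the set of colors of $ux$.

\begin{lemma}\label{le:glue}
Let $A$ and $A'$ be clean colored graphs whose common vertices are exactly the entries of $\mathbf{s}$, and suppose that $\tp_A(\mathbf{s})\subseteq\tp_{A'}(\mathbf{s})$. Then $A\cup A'$ is clean, and every vertex or pair of vertices of $A'$ has the same type in $A\cup A'$ as in $A'$.
\end{lemma}

\begin{proof}
Let $J$ have at most $\ell$ vertices, and let $\varphi\colon J\to A_i\cup A'_i$ be a homomorphism. It suffices to find a homomorphism $J\to A'_i$ that agrees with $\varphi$ on $\varphi^{-1}(V(A'))$. Applied to forbidden graphs this gives cleanness, and applied to tests it gives the statement on types.

Let $J_0$ have vertex set $\varphi^{-1}(V(A))$, and let its edges be the edges of $J$ that $\varphi$ maps to edges of $A_i$. Put $\rho(v)=j$ when $\varphi(v)=s_j$. The tuple $\mathbf{s}$ passes $(i,J_0,\rho)$ in $A$, and therefore in $A'$. So there is a homomorphism $\psi\colon J_0\to A'_i$ that agrees with $\varphi$ on the preimage of $\mathbf{s}$.

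Use $\psi$ on $V(J_0)$ and $\varphi$ elsewhere. The edges of $J_0$ are preserved by $\psi$. Every other edge of $J$ is mapped by $\varphi$ to an edge of $A'_i$, and the images of its ends have not changed.
\end{proof}

If the two types of $\mathbf{s}$ are equal, the lemma applies in both directions, so the types on both sides are preserved.

Consider all types $\tp_A(u,x)$, where $A$ is a clean colored graph and $ux$ is an edge of $A$. Those that are maximal under inclusion are called {\it states}, and $\Sigma$ denotes the set of states. It is finite, and it is nonempty because a single edge is clean. By maximality, if $\tp_A(u,x)$ is a state, then $(u,x)$ has the same type in every clean colored graph containing $A$.

\begin{lemma}\label{le:saturate}
Every clean colored graph $A$ is contained in a clean colored graph $A^*$ such that $\tp_{A^*}(u,x)$ is a state whenever $ux$ is an edge of $A$.
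\end{lemma}

\begin{proof}
Suppose that $ux$ is an edge of $A$ and the type of $(u,x)$ is not a state. Take a clean colored graph with an edge whose type is a state containing it, and glue a copy along $(u,x)$, all other vertices being new. By Lemma~\ref{le:glue}, the union is clean and the type of $(u,x)$ is now a state. Repeat for each ordered edge of $A$. The states obtained earlier do not change.
\end{proof}

\subsection{Cones and a finite template}\label{subsec:template}

For a nonempty graph $G$, define a relation $R_G\subseteq\Sigma^{V(G)}$ as follows. Let $u$ be the apex of $G^+$. A tuple $(\sigma_v)_{v\in V(G)}$ lies in $R_G$ if there are a clean colored graph $A$ and a homomorphism $h$ from $G^+$ to the underlying graph of $A$ with
\[
\tp_A(h(u),h(v))=\sigma_v\qquad\text{for all }v\in V(G).
\]
We call $(A,h)$ a {\it witness} for the tuple.

\begin{lemma}\label{le:relations}
The following statements hold.
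\begin{itemize}
\item[{\rm (i)}] If $g\colon G'\to G$ is a homomorphism and $(\sigma_v)_v\in R_G$, then $(\sigma_{g(v)})_v\in R_{G'}$.
\item[{\rm (ii)}] $R_G\neq\varnothing$ if and only if $G^+\in\cC$.
\item[{\rm (iii)}] Every tuple of $R_G$ has a witness in which $h$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by composing homomorphisms, and part (ii) follows from Lemma~\ref{le:saturate}.

For (iii), let $(A,h)$ be a witness. Let $\pi$ be the map from the disjoint union of $V(A)$ and $V(G^+)$ to $V(A)$ that is the identity on $V(A)$ and equals $h$ on $V(G^+)$. On this union define $A'$ by joining $a$ and $b$ in color $i$ when $\pi(a)\pi(b)\in E(A_i)$. Then $A'$ contains $G^+$. Composing with $\pi$ shows that $A'$ is clean and that $\tp_{A'}(u,v)\subseteq\sigma_v$.

Conversely, suppose that $\varphi$ shows that $(h(u),h(v))$ passes $(i,J,\rho)$ in $A$. Redirect the vertices of $\rho^{-1}(1)$ to $u$ and those of $\rho^{-1}(2)$ to $v$. The result is a homomorphism to $A'_i$. Hence $\tp_{A'}(u,v)=\sigma_v$.
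\end{proof}

By Ramsey's theorem there is an integer $M$ such that every $r$-coloring of $K_M$ has a monochromatic $K_\ell$. Thus $K_M\notin\cC$. Fix $L\geq M$ such that, for each $2\leq w\leq M$, the graph in Lemma~\ref{le:folkman} can be chosen with at most $L$ vertices. Let $\bA$ be the template on $\Sigma$ whose relations are the $R_G$ with $V(G)=[k]$ and $1\leq k\leq L$.

\begin{lemma}\label{le:reduction}
$\CSP(\bA)$ reduces in polynomial time to membership in $\cC$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:girth}, we may assume that the instance has girth greater than $\ell^2$. We may also assume that each variable occurs in a constraint. Since $\cC$ is closed under subgraphs and disjoint unions, we can treat the components of the incidence graph separately and output the disjoint union of the resulting graphs. So assume that the incidence graph is connected.

Let $Z$ be the graph whose vertices are the variables and one more vertex $u$, which is adjacent to all variables. For each constraint $R_G(x_1,\ldots,x_k)$, add the edges $x_ax_b$ with $ab\in E(G)$. We show that the instance is satisfiable if and only if $Z\in\cC$.

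Suppose that $Z\in\cC$. Apply Lemma~\ref{le:saturate} to a clean coloring of $Z$, obtaining $A^*$. By the definition of the relations, $x\mapsto\tp_{A^*}(u,x)$ satisfies every constraint.

Conversely, let $x\mapsto\sigma(x)$ be a satisfying assignment. For each constraint $e$, choose an injective witness $A^e$ for the tuple of values on $e$. Rename its vertices so that the apex is $u$, the other vertices of the cone are the variables of $e$, and all remaining vertices belong to $A^e$ alone. Then $\tp_{A^e}(u,x)=\sigma(x)$ for each variable $x$ of $e$. Two constraints sharing a variable give the same type to $u$. By connectivity, $u$ has the same type in every $A^e$.

The underlying graph of $A=\bigcup_eA^e$ contains $Z$, so it suffices to show that $A$ is clean. Suppose that some $F\in\cF_i$ has a homomorphism to $A_i$. As $F$ has at most $\ell^2$ edges and no isolated vertex, its image lies in the union of at most $\ell^2$ of the $A^e$. By the girth assumption, these constraints and their variables span a forest in the incidence graph. We can therefore order them as $e_1,\ldots,e_t$ so that each shares at most one variable with the earlier ones.

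We claim that, for every $j$, the union $A^{e_1}\cup\cdots\cup A^{e_j}$ is clean and gives type $\sigma(x)$ to $(u,x)$ for each of its variables $x$. This holds for $j=1$. The next colored graph $A^{e_{j+1}}$ meets the union in $u$ alone, or in $u$ and one variable. In both cases the common tuple has the same type on the two sides, so Lemma~\ref{le:glue} gives the claim for $j+1$. For $j=t$ this contradicts the existence of the homomorphism from $F$.
\end{proof}

\subsection{Cloning and cyclic words}\label{subsec:clone}

The next lemma uses the presence of a second color.

\begin{lemma}\label{le:clone}
Let $A$ be a clean colored graph, let $u\in V(A)$, and let $i\neq j$ be colors. Add a vertex $u'$, join it in color $i$ to all neighbors of $u$ in $A_i$, and join it to $u$ in color $j$. The resulting colored graph is clean.
\end{lemma}

\begin{proof}
In each color other than $j$, the map that sends $u'$ to $u$ and fixes all other vertices is a homomorphism to the old graph. In color $j$ we have added a pendant edge at $u$. If $u$ has a neighbor in $A_j$, we send $u'$ to that neighbor and again obtain a homomorphism to the old graph. Otherwise $uu'$ is a component of the new graph of color $j$. A connected non-bipartite graph has no homomorphism to this component.
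\end{proof}

For a state $\alpha$, let $\cU(\alpha)$ be the class of graphs $G$ with at most $L$ vertices such that $(\alpha,\ldots,\alpha)\in R_G$. By convention it includes the graph with no vertices. It contains $K_1$, and it is closed under subgraphs by Lemma~\ref{le:relations}~(i).

\begin{lemma}\label{le:relax}
For every state $\alpha$ there is a state $\beta$ with the following property. Let $G$ be a nonempty graph, and let $X\subseteq V(G)$ be an independent set with $G-X\in\cU(\alpha)$. Then the tuple that equals $\beta$ on $X$ and $\alpha$ elsewhere lies in $R_G$.
\end{lemma}

\begin{proof}
For each of the finitely many isomorphism types of nonempty graphs in $\cU(\alpha)$, take a witness for the constant tuple $\alpha$. In all of them the image of the apex has the same type, since this type is determined by $\alpha$. Glue the witnesses at this vertex and call it $u$. By Lemma~\ref{le:glue}, we obtain a clean colored graph $A$ in which all types are preserved. Put $Y=\{x:\tp_A(u,x)=\alpha\}$. Every graph in $\cU(\alpha)$ has a homomorphism to the underlying graph of $A$ with image in $Y$.

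Let $i$ be a color that an edge in state $\alpha$ has, and let $j\neq i$. Every vertex of $Y$ is joined to $u$ in color $i$. Add a vertex $u'$ as in Lemma~\ref{le:clone}, and extend the result to $A^*$ by Lemma~\ref{le:saturate}. Set $\beta=\tp_{A^*}(u,u')$. The pairs $(u,x)$ with $x\in Y$ still have type $\alpha$, and $u'$ is adjacent to $u$ and to all of $Y$.

Given $G$ and $X$, map the apex to $u$, map $X$ to $u'$, and map $G-X$ homomorphically into $Y$. Since $X$ is independent, this is a witness for the required tuple.
\end{proof}

The second tool is the usual way of extracting a constant tuple from a cyclic operation, as in~\cite{BaKo,Bar}.

\begin{lemma}\label{le:word}
Let $c$ be a cyclic polymorphism of $\bA$ of arity $p$, and let $(w_t)_{t\in\mathbb{Z}_p}$ be a cyclic word over $\Sigma$. Let $G$ be a nonempty graph with at most $L$ vertices, and let $\pi\colon V(G)\to\mathbb{Z}_p$. If
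\[
(w_{t+\pi(v)})_{v\in V(G)}\in R_G\qquad\text{for every }t\in\mathbb{Z}_p,
\]
then $G\in\cU(\gamma)$, where $\gamma=c(w_0,\ldots,w_{p-1})$.
\end{lemma}

\begin{proof}
Apply $c$ to these $p$ tuples. The coordinate $v$ of the result is $c(w_{\pi(v)},w_{\pi(v)+1},\ldots,w_{\pi(v)+p-1})$, which equals $\gamma$ because $c$ is cyclic.
\end{proof}

\subsection{Finishing the proof}\label{subsec:finish}

Membership in $\cC$ is in NP, since the forbidden graphs are fixed. By Proposition~\ref{prop:connected} and Lemma~\ref{le:reduction}, Theorem~\ref{thm:hom} follows once we prove that $\CSP(\bA)$ is NP-hard.

Fix a prime $p>\max\{|\Sigma|,L^2\}$. By Lemma~\ref{le:cyclic}, we may assume that $\bA$ has a cyclic polymorphism $c$ of arity $p$. For each $1\leq j\leq L$, the bound $p>j^2$ implies that $p$ is a sum of terms equal to $j$ or $j+1$.

Let $\omega$ be the largest integer such that $K_\omega\in\cU(\alpha)$ for some state $\alpha$. Since the cone over $K_\omega$ lies in $\cC$, we have $\omega<M$.

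\begin{claim}\label{cl:slack}
If $j\geq1$ and $K_{j+2}\in\cC$, then $\omega\geq j$.
\end{claim}

\begin{proof}
Note that $j+2<M\leq L$. By Lemma~\ref{le:relations}~(ii), there is a tuple $(\sigma_1,\ldots,\sigma_{j+1})\in R_{K_{j+1}}$. By Lemma~\ref{le:relations}~(i), any $j$ of its entries with distinct indices, in any order, form a tuple of $R_{K_j}$.

Build a cyclic word of length $p$ by concatenating blocks $\sigma_1\cdots\sigma_j$ and $\sigma_1\cdots\sigma_{j+1}$. Two occurrences of the same index are at distance at least $j$, so any $j$ consecutive letters have distinct indices. Apply Lemma~\ref{le:word} to $K_j$, with its vertices placed at $0,\ldots,j-1$.
\end{proof}

\begin{claim}\label{cl:double}
If $K_w$ with all edges in one color is clean, then $K_{2w}\in\cC$. In particular, $\omega\geq2$.
\end{claim}

\begin{proof}
Take two disjoint copies of $K_w$ in that color, and give the edges between them one other color. This coloring is clean because the forbidden graphs are connected and non-bipartite. Taking $w=2$ gives $K_4\in\cC$, so $\omega\geq2$ by Claim~\ref{cl:slack}.
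\end{proof}

The next claim is the main step.

\begin{claim}\label{cl:all}
There is a state $\alpha$ such that $\cU(\alpha)$ contains every $K_{\omega+1}$-free graph with at most $L$ vertices.
\end{claim}

\begin{proof}
List the nonempty $K_{\omega+1}$-free graphs with at most $L$ vertices, up to isomorphism, in nondecreasing order of their number of vertices. Choose $\alpha$ so that $\cU(\alpha)$ contains as long an initial segment of the list as possible. Suppose that this is not the whole list. Let $G$ be the first graph outside $\cU(\alpha)$, and put $k=v(G)$.

Some state admits $K_\omega$, and hence all graphs with at most $\omega$ vertices. By the choice of $\alpha$, it follows that $k\geq\omega+1\geq3$. Therefore $K_k$ is not on the list. This has two consequences: $G$ has two nonadjacent vertices $x$ and $y$, and every graph preceding $G$ has a proper vertex coloring with $k-1$ colors.

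Let $\beta$ be given by Lemma~\ref{le:relax}. Mark some positions of $\mathbb{Z}_p$ so that every gap between cyclically consecutive marks is $k-1$ or $k$. Let $w_t=\beta$ if $t$ is marked and $w_t=\alpha$ otherwise, and put $\gamma=c(w_0,\ldots,w_{p-1})$. We show that $\cU(\gamma)$ contains $G$ and every graph preceding it. This contradicts the choice of $\alpha$.

First let $G'$ precede $G$, and let $\pi\colon V(G')\to\{0,\ldots,k-2\}$ be a proper vertex coloring. Any $k-1$ consecutive positions contain at most one mark. So for each $t$, the set
\[
X_t=\{v:\ t+\pi(v)\text{ is marked}\}
\]
is empty or a color class of $\pi$. It is independent, and $G'-X_t\in\cU(\alpha)$ because $G'\in\cU(\alpha)$. By Lemma~\ref{le:relax}, the hypothesis of Lemma~\ref{le:word} holds, and so $G'\in\cU(\gamma)$.

For $G$ itself, let $\pi\colon V(G)\to\{0,\ldots,k-1\}$ be a bijection with $\pi(x)=0$ and $\pi(y)=k-1$, and define $X_t$ in the same way. Any $k$ consecutive positions contain either one mark, or two marks that occupy the first and the last position. Thus $X_t$ is a single vertex or the pair $\{x,y\}$, and in both cases it is independent. The graph $G-X_t$ is $K_{\omega+1}$-free and has fewer than $k$ vertices, so it lies in $\cU(\alpha)$. Lemmas~\ref{le:relax} and~\ref{le:word} now give $G\in\cU(\gamma)$.
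\end{proof}

\begin{claim}\label{cl:two}
We have $\omega=2$, $K_5\notin\cC$ and $r=2$.
\end{claim}

\begin{proof}
By the choice of $L$, there is a $K_{\omega+1}$-free graph $\Phi$ with at most $L$ vertices in which every $r$-coloring has a monochromatic $K_\omega$. By Claim~\ref{cl:all}, $R_\Phi$ is nonempty, so $\Phi\in\cC$. A clean coloring of $\Phi$ contains a monochromatic $K_\omega$, which is then clean as well. Claim~\ref{cl:double} gives $K_{2\omega}\in\cC$, and Claim~\ref{cl:slack} gives $\omega\geq2\omega-2$. Hence $\omega=2$.

Claim~\ref{cl:slack} now shows that $K_5\notin\cC$. Since $K_5$ is a union of three bipartite graphs, it would lie in $\cC$ if $r\geq3$.
\end{proof}

It remains to verify the two conditions of Lemma~\ref{le:sandwich} for the relation $R_{K_3}$. Choose $\alpha$ with $K_2\in\cU(\alpha)$, and take $\beta$ from Lemma~\ref{le:relax}. Letting $X$ be a single vertex of $K_3$ gives condition~(i).

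For each state $\sigma$, let $\kappa(\sigma)\in\{1,2\}$ be one of the colors that an edge in state $\sigma$ has. Suppose that $\kappa$ takes a single value $i$ on some triple of $R_{K_3}$. A witness for this triple contains a triangle whose three vertices are joined in color $i$ to a fourth vertex $u$. Cloning $u$ by Lemma~\ref{le:clone} gives a clean colored graph containing $K_5$, contrary to Claim~\ref{cl:two}. So condition~(ii) holds too.

By Lemma~\ref{le:sandwich}, $\CSP(\bA)$ is NP-hard already for instances that use only $R_{K_3}$. This proves Theorem~\ref{thm:hom}.\hfill$\square$

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}}\label{sec:blowup}

The families $\cF_1,\ldots,\cF_r$ are again arbitrary finite nonempty families. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:gap}~(i) with $\cF_i=\{F_i\}$. Indeed, $G$ fails to arrow $(F_1,\ldots,F_r)$ exactly when it has a good coloring, good colorings are $\varepsilon$-good, and goodness can be checked in polynomial time.

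\subsection{Blow-ups and random transversals}\label{subsec:transversal}

The following lemma adapts the random-transversal argument of~\cite{CHLMX}. Its counting step is the convexity argument of Erd\H{o}s~\cite{Erd}.

\begin{lemma}\label{le:transversal}
For every $0<\varepsilon\leq1$ there are integers $b$ and $n_0$ with the following property. Let $G$ have $n\geq n_0$ vertices, and put $B=n^b$.
\begin{itemize}
\item[{\rm (i)}] If $G\in\cC$, then $G(B)$ has a good coloring.
\item[{\rm (ii)}] If $G\notin\cC$, then $G(B)$ has no $\varepsilon$-good coloring.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), give every edge between $C_v$ and $C_w$ the color of $vw$ in a clean coloring of $G$. A copy of $F\in\cF_i$ in color $i$ would project to a homomorphism from $F$ to the graph of color $i$ in $G$.

For (ii), put $D=\ell2^\ell$ and choose $b$ with $b\varepsilon>D+\ell$. Fix a coloring of $G(B)$. Choose $z_v\in C_v$ uniformly and independently for each $v\in V(G)$, and color each edge $vw$ of $G$ with the color of $z_vz_w$. This coloring of $G$ is never clean. So for every outcome there are a color $i$, a graph $F\in\cF_i$ and a homomorphism $\varphi\colon F\to G$ such that
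\begin{equation}\label{eq:event}
z_{\varphi(a)}z_{\varphi(a')}\text{ has color }i\qquad\text{for all }aa'\in E(F).
\end{equation}
There are at most $qn^\ell$ triples $(i,F,\varphi)$, where $q=\sum_i|\cF_i|$. Fix one for which~\eqref{eq:event} has probability $\delta\geq(qn^\ell)^{-1}$.

Let $v_1,\ldots,v_h$ be the vertices in the image of $\varphi$, and put $t_j=|\varphi^{-1}(v_j)|$. Let $f$ be the indicator of~\eqref{eq:event}, viewed as a function on $C_{v_1}\times\cdots\times C_{v_h}$. Now choose $\psi(a)\in C_{\varphi(a)}$ uniformly and independently for each $a\in V(F)$.

For a nonnegative function $g$, independent variables $y,x_1,\ldots,x_t$, and $x_1,\ldots,x_t$ identically distributed, Jensen's inequality gives
\[
\mathbb{E}\prod_{s=1}^tg(x_s,y)=\mathbb{E}_y\big(\mathbb{E}_{x_1}g(x_1,y)\big)^t\geq\big(\mathbb{E}\,g(x_1,y)\big)^t.
\]
Applying this to each of the $h$ coordinates in turn, we obtain
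\[
\Pr\Big[f(\psi(a_1),\ldots,\psi(a_h))=1\text{ whenever }\varphi(a_j)=v_j\text{ for all }j\Big]\geq\delta^{t_1\cdots t_h}\geq q^{-2^\ell}n^{-D}.
\]
Here we used $t_1\cdots t_h\leq2^{t_1+\cdots+t_h}\leq2^\ell$.

On this event $\psi$ maps every edge of $F$ to an edge of color $i$, because the ends of an edge have different images under $\varphi$. The probability that $\psi$ is not injective is at most $\ell^2/B$, and each copy of $F$ arises from at most $\ell!$ injective maps. Hence the number of copies of $F$ in color $i$ is at least
\[
\frac{1}{\ell!}\Big(q^{-2^\ell}n^{-D}-\frac{\ell^2}{B}\Big)B^{v(F)}.
\]
Since $B\geq B^\varepsilon=n^{b\varepsilon}$ and $b\varepsilon>D+\ell$, for large $n$ this is at least $n^\ell B^{v(F)-\varepsilon}\geq(nB)^{v(F)-\varepsilon}$. As $G(B)$ has $nB$ vertices, the coloring is not $\varepsilon$-good.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

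For (i), we may assume that $\varepsilon\leq1$, since a graph with no $1$-good coloring has no $\varepsilon$-good coloring for any $\varepsilon>1$. Given a graph $G$, add isolated vertices until it has $n\geq n_0$ vertices. This does not affect membership in $\cC$. The graph $G(n^b)$ can be constructed in polynomial time. The result now follows from Theorem~\ref{thm:hom} and Lemma~\ref{le:transversal}.

For (ii), renumber the colors so that each of $\cF_2,\ldots,\cF_r$ contains a bipartite graph. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, there is a rational $\eta>0$ such that, in a good coloring of an $N$-vertex graph $G$, only $O(N^{2-\eta})$ edges have a color other than $1$. In such a coloring, every copy in $G$ of a graph $F\in\cF_1$ contains one of these edges. So if $G$ has a good coloring, it contains only $O(N^{v(F)-\eta})$ copies of $F$.

Put $\varepsilon=\eta/2$. The algorithm counts the copies in $G$ of each $F\in\cF_1$, and accepts if each count is less than $N^{v(F)-\varepsilon}$. For large $N$, it accepts every graph that has a good coloring. If it accepts, then giving all edges color $1$ is an $\varepsilon$-good coloring. Graphs of bounded size are handled by exhaustive search.\hfill$\square$

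\section{Concluding remarks}\label{sec:conclu}

We have shown that Ramsey arrowing is coNP-complete as soon as two of the forbidden graphs are non-bipartite, and that this condition is exactly the boundary of hardness for the gap problem. The blow-up plays two roles. It creates the gap, and it replaces subgraphs by homomorphic images, which makes cloning available.

Theorem~\ref{thm:gap}~(ii) shows that no reduction producing such a gap for every $\varepsilon$ can cover the remaining cases of Problem~\ref{prob:burr}, unless $\mathrm{P}=\mathrm{NP}$. Some of those cases are hard, for instance pairs of $3$-connected bipartite graphs by Theorem~\ref{thm:burr}. Gishboliner and Honest~\cite{GiHo} recently proved that edge deletion is NP-hard for every forbidden graph containing a cycle. This suggests asking whether deciding $G\to(F,H)$ is coNP-complete whenever both $F$ and $H$ contain a cycle.

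It would also be interesting to extend Theorem~\ref{thm:gap}~(i) to infinite families, which are allowed in the deletion results of~\cite{AlSS,CHLMX}. Our proof needs finite families in order to have finitely many states.

\begin{thebibliography}{99}

\bibitem{Ach} D.~Achlioptas, The complexity of $G$-free colourability, {\it Discrete Math.} 165/166 (1997), 21--30.

\bibitem{AlSS} N.~Alon, A.~Shapira and B.~Sudakov, Additive approximation for edge-deletion problems, {\it Ann. of Math.} 170 (2009), 371--411.

\bibitem{BFHP} A.~Barsukov, R.~Feller, M.~Hadek and D.~Perinti, Cut-homotopies and the complexity of edge-coloring problems, arXiv:2607.09631, 2026.

\bibitem{BMP} A.~Barsukov, A.~Mottet and D.~Perinti, Edge-coloring problems with forbidden patterns and planted colors, preprint, 2025.

\bibitem{Bar} L.~Barto, Promises make finite (constraint satisfaction) problems infinitary, in {\it Proc. LICS 2019}.

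\bibitem{BBKO} L.~Barto, J.~Bul\'{\i}n, A.~Krokhin and J.~Opr\v{s}al, Algebraic approach to promise constraint satisfaction, {\it J. ACM} 68 (2021), Article 28.

\bibitem{BaKo} L.~Barto and M.~Kozik, Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem, {\it Log. Methods Comput. Sci.} 8(1) (2012).

\bibitem{BJK} A.~Bulatov, P.~Jeavons and A.~Krokhin, Classifying the complexity of constraints using finite algebras, {\it SIAM J. Comput.} 34 (2005), 720--742.

\bibitem{Burr} S.~A.~Burr, On the computational complexity of Ramsey-type problems, in {\it Mathematics of Ramsey Theory}, Springer, 1990, 46--52.

\bibitem{BEL} S.~A.~Burr, P.~Erd\H{o}s and L.~Lov\'asz, On graphs of Ramsey type, {\it Ars Combin.} 1 (1976), 167--190.

\bibitem{BNR} S.~A.~Burr, J.~Ne\v{s}et\v{r}il and V.~R\"odl, On the use of senders in generalized Ramsey theory for graphs, {\it Discrete Math.} 54 (1985), 1--13.

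\bibitem{CHLMX} Y.~Chen, J.~He, X.~Li, J.~Ma and T.~Xie, NP-hardness of additive approximation for generalized Tur\'an problems, arXiv:2610.16358, 2026.

\bibitem{CSS} G.~Cherlin, S.~Shelah and N.~Shi, Universal graphs with forbidden subgraphs and algebraic closure, {\it Adv. in Appl. Math.} 22 (1999), 454--491.

\bibitem{Erd} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, {\it Israel J. Math.} 2 (1964), 183--190.

\bibitem{FeVa} T.~Feder and M.~Y.~Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, {\it SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{Fol} J.~Folkman, Graphs with monochromatic complete subgraphs in every edge coloring, {\it SIAM J. Appl. Math.} 18 (1970), 19--24.

\bibitem{GaJo} M.~R.~Garey and D.~S.~Johnson, {\it Computers and Intractability}, Freeman, 1979.

\bibitem{GiHo} L.~Gishboliner and E.~Honest, NP-hardness of the $H$-free edge-deletion problem, arXiv:2609.09715, 2026.

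\bibitem{GLS} L.~Gishboliner, Y.~Levanzov and A.~Shapira, Hardness of hypergraph edge modification problems, arXiv:2502.06045, 2025.

\bibitem{Has} Z.~R.~Hassan, The complexity of $(P_3,H)$-arrowing and beyond, in {\it Proc. MFCS 2024}.

\bibitem{HHR} Z.~R.~Hassan, E.~Hemaspaandra and S.~Radziszowski, The complexity of $(P_k,P_\ell)$-arrowing, in {\it Proc. FCT 2023}.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, {\it Colloq. Math.} 3 (1954), 50--57.

\bibitem{Kun} G.~Kun, Constraints, MMSNP and expander relational structures, {\it Combinatorica} 33 (2013), 335--347.

\bibitem{NeRo} J.~Ne\v{s}et\v{r}il and V.~R\"odl, The Ramsey property for graphs with forbidden complete subgraphs, {\it J. Combin. Theory Ser. B} 20 (1976), 243--249.

\bibitem{Sch} M.~Schaefer, Graph Ramsey theory and the polynomial hierarchy, {\it J. Comput. System Sci.} 62 (2001), 290--322.

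\end{thebibliography}

\end{document}
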